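\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:all}}
\newtheorem*{introB}{Theorem \ref{thm:exact}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\HH}{\mathbf{H}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}{\mathbf{n}}

\title{Balanced Hyperbolic Foams are Isoperimetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Regular polygons with 120-degree angles are the natural least-perimeter tiles of hyperbolic surfaces, but their areas are multiples of $\pi/3$. For other areas there has been no candidate. We find the least average perimeter of tiles of area $A$ up to an error $O(A^{-2})$. For large $K$, we find all optimal tilings exactly for about $K$ areas between those of the regular $K$-gon and $(K+1)$-gon. They are foams with curved edges.
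\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 2001, Hales \cite{hales} showed that no equal-area partition of the plane has less perimeter than the honeycomb. On hyperbolic surfaces there is no scaling, so each area poses its own problem. For area $A_k=(k-6)\pi/3$ with $k$ an integer, Cox \cite{cox} proposed the tiling by regular $k$-gons with $120^\circ$ angles. Hirsch, Li, Petty, and Xue \cite{hlpx} proved that in any tiling of a closed hyperbolic surface with average area $A_k$, \emph{some} tile has at least the perimeter $P_k$ of this polygon. Their bound makes sense for real $k$ but is then not attained. Both they and Di~Giosia et al.\ \cite{digiosia} point out that between the multiples of $\pi/3$ there is not even a conjectured optimum.

We treat these intermediate areas, for tiles of arbitrary shapes that need not be congruent. Let $\Pi(k)$ be the infimum of the \emph{average} perimeter over all tilings of closed hyperbolic surfaces by disks of area $A_k$. Only rational $k$ occur. Our first theorem determines how far $\Pi(k)$ lies above $P_k$.

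\begin{introA}
Let $k$ be a large rational number with fractional part $\rho$. Then
\[
\Pi(k)=P_k+\frac{\pi^2}{9\log 3}\,\frac{f(\rho)}{k}+O(k^{-2}),
\qquad
f(\rho)=\begin{cases}
\rho(1-\rho)^2,& 0\le\rho\le \frac13,\\
3\rho^2(1-\rho)^2,& \frac13\le\rho\le\frac23,\\
\rho^2(1-\rho),& \frac23\le\rho<1.
\end{cases}
\]
\end{introA}

Our main theorem is exact. Let $K=\lfloor k\rfloor$. Call a trivalent map by $K$-gons and $(K+1)$-gons \emph{balanced} if the two kinds are mixed as evenly as possible: the numbers of $(K+1)$-gons at any two vertices differ by at most one, and tiles of the same kind have equally many neighbors of the other kind. The pattern of a soccer ball is an example on the sphere.

\begin{introB}
There is a constant $k_0$ with the following property. Suppose that $k\ge k_0$ is the average number of sides of some balanced map. Then every balanced map with average $k$ is realized, on a closed hyperbolic surface, by a foam with tiles of area $A_k$ and average perimeter $\Pi(k)$. Up to isometry, these foams, one for each map, are the only tilings with tiles of area $A_k$ and average perimeter $\Pi(k)$.
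\end{introB}

Balanced maps are plentiful. Corollary \ref{cor:list} lists at least $K-10$ exactly solved values of $k$ strictly between $K$ and $K+1$. At these values the optimal tilings have two pressures and curved edges, and they are never monohedral. The order in which a tile meets its two kinds of neighbors has no effect on the total length. For integer $k\ge k_0$, the theorem reduces to the optimality of the regular tiling.

\subsection*{Methods}
Given a competing tiling, we assign pressures to its tiles and build a \emph{reference foam} with the same combinatorics, on a surface with cone points. Proposition \ref{prop:main} uses the reference foam as a source of Lagrange multipliers, and bounds the length of the competitor by a sum of one explicit term for each vertex and each tile. What remains is a discrete problem about which tiles have which numbers of sides. Two convexity estimates solve it (Lemma \ref{lem:count}).

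The main difficulty is precision. The total length per tile has order $k$, while one misplaced vertex costs only $k^{-2}$ and one unbalanced tile still less. We therefore need an inequality for a single tile that is exact at every reference polygon and valid for all closed polygons, embedded or not. Lemma \ref{lem:sharp} provides it. Section \ref{sect:tilings} constructs the tilings that attain our bounds.

Replacing edges by chords and keeping track of the areas between them is Hales's idea \cite{hales}. Carroll et al.\ \cite{carroll} showed that the direct hyperbolic analog of his inequality fails for $k>66$; our multipliers vary from edge to edge and from vertex to vertex. The reference foams are hyperbolic versions of Moukarzel's description of planar foams as weighted Voronoi diagrams \cite{moukarzel}. For equal pressures they are dual to Fuchsian polyhedra in Minkowski space, as studied by Fillastre \cite{fillastre}. We find the center of a critical polygon as Porti \cite{porti} does, following Schlenker \cite{schlenker}. Graner et al.\ \cite{graner} interpret pressure as an electrostatic potential with charges $6-n$, and this picture guides our choice of pressures.

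One step uses compactness, so we do not obtain a numerical value for $k_0$.

\section{Definitions}

Surfaces are closed, connected, and oriented; passing to the orientation cover does not change average perimeter. Throughout, $k$ exceeds a large absolute constant. The letters $c,C$ denote positive absolute constants, and the estimates $O(\cdot)$ and $o(\cdot)$ are uniform as $k\to\infty$. We put
\[
\ell_0=\log 3,\qquad m=1/\sqrt3 .
\]

\begin{definition}[Tiling]
A \emph{tiling} of a hyperbolic surface is a finite embedded multigraph with piecewise $C^1$ edges and no vertices of degree $0$ or $1$, all of whose faces (\emph{tiles}) are open disks. If it has $N$ tiles and total length $L$, its \emph{average perimeter} is $2L/N$. It is a \emph{foam} if its edges meet in threes at $120^\circ$ and there are \emph{pressures} $p_i$ such that the edge between tiles $i$ and $j$ has constant curvature $p_i-p_j$, bending around tile $i$ when this is positive.
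\end{definition}

\begin{remark}
These are the curvilinear polygonal tilings of \cite{hlpx}. Some condition on the topology of tiles is needed, since an arbitrarily short geodesic can bisect a surface.
\end{remark}

\begin{definition}[Least Perimeter]
Let $A_k=(k-6)\pi/3$ and
\begin{equation}\label{eq:Pk}
P_k=2k\cosh^{-1}\bigl(2m\cos(\pi/k)\bigr)=k\ell_0-2\pi^2/k+O(k^{-3}).
\end{equation}
Let $\Pi(k)$ be the infimum of the average perimeters of all tilings, of all hyperbolic surfaces, in which every tile has area $A_k$.
\end{definition}

\begin{definition}[Map]
A \emph{map} is a cell decomposition of a surface whose vertices all have degree three. A tiling gives a map when we erase its vertices of degree two and split each vertex of degree greater than three, in any way, into a tree of edges of length zero. Tile $i$ then has $n_i$ sides. Sides, corners, and neighbors are counted with multiplicity.
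\end{definition}

If the $N$ tiles have average area $A_k$, the formulas of Euler and Gauss--Bonnet show that $\sum n_i=kN$ and that there are $kN/3$ vertices.

\begin{definition}[Balanced]\label{def:balanced}
Consider a map with $\sum n_i=kN$, and write $K=\lfloor k\rfloor$ and $\rho=k-K$. A tile is \emph{low} if $n_i\le K$ and \emph{high} otherwise. An edge is \emph{mixed} if it separates a low tile from a high one. The \emph{type} of a vertex is its number of high corners. The map is \emph{balanced} if
\begin{enumerate}
\item every tile has $K$ or $K+1$ sides;
\item the types of any two vertices differ by at most one;
\item tiles with equally many sides have equally many mixed edges.
\end{enumerate}
\end{definition}

Under (1) there are $\rho N$ high tiles and the average type is $\bar\jmath=3\rho(K+1)/k$. Fix $j_0\in\{0,1,2\}$ with $j_0\le\bar\jmath\le j_0+1$, and call the types $j_0$ and $j_0+1$ \emph{allowed}. Under (1) and (2) only allowed types occur. A vertex of type $j$ lies on $j(3-j)$ mixed edges, so there are then $uN$ mixed edges, where
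\begin{equation}\label{eq:u}
\begin{gathered}
u=\min\{\rho(K+1),\,k/3,\,(1-\rho)K\}=\beta k\,(1+O(1/k)),\\
\beta=\min\{\rho,\,1/3,\,1-\rho\}.
\end{gathered}
\end{equation}
In a balanced map, low and high tiles thus have $u_L=u/(1-\rho)$ and $u_H=u/\rho$ mixed edges. For $\rho=0$ we define such quotients by continuity from the right. Note that $f(\rho)=\rho^2(1-\rho)^2/\beta$ and $2/3\le\rho(1-\rho)/\beta\le1$.

\begin{definition}[Polygon]
An \emph{$n$-gon} $Q$ is a cyclic sequence of $n$ points of $\HH$ joined by geodesic segments. Crossings and repeated points are allowed. We write $\ell_e$ for its side lengths and $a(Q)$ for its area counted with winding number. Its exterior angles $\theta_v\in(-\pi,\pi]$ are positive for left turns, and are undefined next to a side of length zero.
\end{definition}

\section{Hyperbolic Geometry}

This section collects four elementary facts. Lemma \ref{lem:arc} compares an edge with its chord. Lemmas \ref{lem:segment} and \ref{lem:three} will force a nearly optimal polygon to have sides near $\ell_0$ and exterior angles near $\pi/3$. Lemma \ref{lem:kite} is the convexity behind our exact inequality.

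\begin{lemma}\label{lem:arc}
For $|\kappa|<1$ let
\[
E_\kappa(\ell)=2\int_0^{\ell/2}\sqrt{1-\kappa^2\tanh^2 s}\,ds .
\]
Let $\gamma$ be a curve in $\HH$ with endpoints at distance $\ell$, and let $x$ be the signed area enclosed by $\gamma$ followed by its reversed chord. Then
\[
\operatorname{length}(\gamma)\ge E_\kappa(\ell)+\kappa x,
\]
with equality exactly when $\gamma$ is the arc of constant curvature $\kappa$.
\end{lemma}

\begin{proof}
Use Fermi coordinates with metric $ds^2+\cosh^2 s\,dz^2$ in which the chord is $z=0$, $|s|\le\ell/2$. Then $x=\int_\gamma\sinh s\,dz$. The form
\[
\sqrt{1-\kappa^2\tanh^2s}\,ds+\kappa\sinh s\,dz
\]
has norm one, and its integral over $\gamma$ is $E_\kappa(\ell)+\kappa x$. Equality means that $\gamma$ follows the dual unit vector field. The derivative of the form is $\kappa$ times the area form, so the integral curves have curvature $\kappa$. By symmetry in $s$, one of them joins the two endpoints.
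\end{proof}

\begin{lemma}\label{lem:segment}
For an oriented geodesic segment $e$ of length $\ell_e$ in the upper half-plane, put
\[
a_e=\int_e\frac{dx}{y},\qquad \delta_e=\tfrac12(\ell_e-\ell_0)-m(a_e-\pi/3).
\]
Then $\delta_e\ge0$ and $|\ell_e-\ell_0|+|a_e-\pi/3|\le C(\sqrt{\delta_e}+\delta_e)$. For a polygon, $a(Q)=\sum a_e$. If consecutive sides $e,e'$ have $\delta_e,\delta_{e'}\le c$, the exterior angle between them is $\pi/3+O(\sqrt{\delta_e}+\sqrt{\delta_{e'}})$.
\end{lemma}

\begin{proof}
The area form is $d(dx/y)$. On a nonvertical geodesic, $dx/y=\pm ds/\cosh s$, where $s$ is arc length from the highest point. Hence $a_e\le\bar a(\ell_e)$, where $\bar a(\ell)=2\arctan\sinh(\ell/2)$. The function $\bar a$ is concave, with $\bar a(\ell_0)=\pi/3$, $\bar a'(\ell_0)=1/(2m)$, and $\bar a''(\ell_0)<0$. Therefore
\[
\delta_e\ge c\min\{|\ell_e-\ell_0|,|\ell_e-\ell_0|^2\}+m\bigl(\bar a(\ell_e)-a_e\bigr),
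\]
which gives the first assertions. If $\delta_e$ is small, then $e$ runs to the right and its midpoint has $s=O(\sqrt{\delta_e})$. Its inclination therefore goes from $\pi/6$ to $-\pi/6$, up to $O(\sqrt{\delta_e})$.
\end{proof}

\begin{lemma}\label{lem:three}
Fix $v_-,v_+\in\HH$. Let $\ell=d(v_-,v)$ and $\ell'=d(v,v_+)$, and suppose that $v$ minimizes
\[
F(v)=\tfrac12(\ell+\ell')-m\,a(v_-vv_+).
\]
Then $\ell=\ell'$. If $\ell=\ell_0$, the exterior angle $\theta$ at $v$ is $\pi/3$.
\end{lemma}

\begin{proof}
If $v_-=v_+$, then $v=v_-$. Otherwise, moving the midpoint of $v_-v_+$ sideways shows that $\min F<d(v_-,v_+)/2$, so the minimizing triangle has positive area. Moving one end of a segment of length $\ell$ at unit normal speed sweeps out area at the rate $\tanh(\ell/2)$. The variation of $v$ perpendicular to the angle bisector therefore gives $\ell=\ell'$. The variation along the bisector gives $\tan(\theta/2)=2m\tanh(\ell/2)$, and $\tanh(\ell_0/2)=1/2$.
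\end{proof}

\begin{definition}[Kite]
A \emph{kite} is a convex quadrilateral with opposite vertices $o,v$ and right angles at its other two vertices. Let $t,t'$ be its sides at $v$, and let $h,h'$ be the sides at $o$ perpendicular to them. Let $R=d(o,v)$, let $\theta$ be the exterior angle at $v$, and let $\alpha$ be the interior angle at $o$. Its area is $\theta-\alpha$. Put $X=(t,t',\theta)$, $X_0=(\ell_0/2,\ell_0/2,\pi/3)$, and
\[
Z(X)=\sinh t\sinh t'+\cosh t\cosh t'\cos\theta .
\]
\end{definition}

\begin{lemma}\label{lem:kite}
Every kite satisfies
\begin{equation}\label{eq:kite}
Z(X)=\cos\alpha,\qquad \nabla Z(X)=\sin\alpha\,(\sinh h,\ \sinh h',\ -\cosh R).
\end{equation}
Moreover $Z(X_0)=1$ and $\nabla Z(X_0)=(1,1,-2m)$. For $X,X^*$ near $X_0$, with $\Delta Z=Z(X)-Z(X^*)$,
\begin{equation}\label{eq:convex}
\nabla Z(X^*)\cdot(X-X^*)\ge\Delta Z+c|X-X^*|^2-C(\Delta Z)^2 .
\end{equation}
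\end{lemma}

\begin{proof}
The diagonal $ov$ cuts the kite into two right triangles. If the first has angle $\varphi$ at $v$ and $\gamma$ at $o$, then
\begin{gather*}
\sinh h=\sinh R\sin\varphi,\qquad \tanh t=\tanh R\cos\varphi,\\
\cos\gamma=\cosh t\sin\varphi,\qquad \sin\gamma=\cosh t\cos\varphi/\cosh R,
\end{gather*}
and likewise for the second. Since $\varphi+\varphi'=\pi-\theta$ and $\gamma+\gamma'=\alpha$, the addition formulas give $\cos\alpha=Z$ and $\sin\alpha\cosh R=\cosh t\cosh t'\sin\theta=-Z_\theta$. Also
\begin{align*}
Z_t&=\cosh t\cosh t'\tanh R\,(\cos\varphi'+\cos\varphi\cos\theta)\\
&=\cosh t\cosh t'\tanh R\sin\varphi\sin\theta=\sin\alpha\sinh h .
\end{align*}

Next, $Z=\cosh(t+t')\cos^2(\theta/2)-\cosh(t-t')\sin^2(\theta/2)$. To second order at $X_0$, the surface $Z=1$ is therefore
\[
t+t'=\ell_0+2m(\theta-\pi/3)+\tfrac16(\theta-\pi/3)^2+\tfrac18(t-t')^2 .
\]
So the Hessian of $Z$ at $X_0$ is negative definite on the kernel of $dZ$. For large $C$ the form $C\,dZ^2-\operatorname{Hess}Z$ is then positive definite near $X_0$, and Taylor's formula gives \eqref{eq:convex}.
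\end{proof}

\section{Foams with Prescribed Pressures}

We associate a reference foam to any map with suitable weights on its tiles. Lemma \ref{lem:G} computes the contribution of one vertex to its energy, and Lemma \ref{lem:mult} reads off its Lagrange multipliers. Lemmas \ref{lem:crude} and \ref{lem:sharp} compare a single reference tile with an arbitrary polygon. Proposition \ref{prop:main} adds up the results.

\begin{definition}[Weights]
\emph{Weights} on a map are numbers $p_i,r_i$ for each tile, with $|p_i|\le12/k$ and $3/k\le r_i\le4/k$. We write $\kappa_{ij}=p_i-p_j$.
\end{definition}

View $\HH$ as the hyperboloid in Minkowski space. For a vertex with tiles $1,2,3$, not necessarily distinct, choose future timelike vectors with
\[
\ip{c_i}{c_i}=-r_i^2,\qquad \ip{c_i-c_j}{c_i-c_j}=1-\kappa_{ij}^2 .
\]
Put $o_i=c_i/r_i\in\HH$ and $f_i(x)=-\ip{x}{c_i}-p_i$. Divide the triangle $o_1o_2o_3$ into three parts according to which $f_i$ is least.

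The wall $f_i=f_j$ is the curve $\ip{x}{c_j-c_i}=\kappa_{ij}$. It has constant curvature $\kappa_{ij}$ and crosses the line $o_io_j$ at a right angle. Along it, $|\nabla(f_i-f_j)|^2=(1-\kappa_{ij}^2)+\kappa_{ij}^2=1$. Hence the three walls meet at $120^\circ$ at the point $v$ where $f_1=f_2=f_3$.

In the limit $p=r=0$ we may take $c_i=m(v+e_i)$, with unit tangent vectors $e_i$ at $120^\circ$. The triangle is then ideal, with center $v$ and inradius $\ell_0/2$. The Gram matrix of the $c_i$ is nondegenerate there, and the walls cross transversally. So the $c_i$, the point $v$, and the walls can be chosen to depend smoothly on the $p_i$ and $r_i^2$ near $0$.

Let $\alpha_i$ be the angle of the triangle at $o_i$, and let $b_{ij}$ be the length of the wall from $v$ to the side $o_io_j$. Define
\[
G=\sum_{i<j}(1-\kappa_{ij}^2)\,b_{ij}+\sum_i r_i\alpha_i .
\]

\begin{lemma}\label{lem:G}
We have $\alpha_i=2r_i+O(k^{-3})$ and $\partial\alpha_i/\partial p_j=O(1/k)$. The function $G$ has bounded second derivatives in the $p_i$, and
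\begin{gather*}
G=\frac32\ell_0+\sum_i r_i^2-\frac{\ell_0}4\sum_{i<j}\kappa_{ij}^2+O(k^{-3}),\\
\frac{\partial G}{\partial p_1}=-\frac{\ell_0}2(\kappa_{12}+\kappa_{13})+O(k^{-2}).
\end{gather*}
\end{lemma}

\begin{proof}
The Gram matrix has off-diagonal entries $\Gamma_{ij}=-(1-\kappa_{ij}^2+r_i^2+r_j^2)/2$, and
\[
\sin^2\alpha_1=\frac{r_1^2\,|\det\Gamma|}{(\Gamma_{12}^2-r_1^2r_2^2)(\Gamma_{13}^2-r_1^2r_3^2)} .
\]
So $\alpha_1/r_1$ is a smooth function of the $\kappa_{ij}^2$ and $r_i^2$, equal to $2$ at the origin.

It follows that $G$ is smooth in the $p_i$ and $r_i^2$. It is also symmetric, and unchanged when a constant is added to all the $p_i$. Hence
\[
G=\tfrac32\ell_0+C_1\sum r_i^2+C_2\sum\kappa_{ij}^2+O(|p|^3+|p||r|^2+|r|^4),
\]
and the $p$-derivatives of the remainder are $O(|p|^2+|r|^2)$. Two special cases give the coefficients.

If $p=0$ and all $r_i=r$, then $\cosh b_{ij}=2m\cos(\alpha_i/2)$. Thus $b_{ij}=\ell_0/2-r^2+O(r^4)$, and $C_1=1$.

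If $r=0$ and $p=(\kappa,0,0)$, use the upper half-plane, with
\[
f_1=\frac{1-\kappa^2}{2y}-\kappa,\qquad f_2=\frac{x^2+y^2}{2y},\qquad f_3=\frac{(x-1)^2+y^2}{2y}.
\]
The wall $f_1=f_2$ is $x^2+(y+\kappa)^2=1$, and $v=(1/2,\sqrt3/2-\kappa)$. Therefore
\[
G=2(1-\kappa^2)\int_0^{\pi/6}\frac{d\phi}{\cos\phi-\kappa}+\log(\sqrt3-2\kappa)=\frac32\ell_0-\frac{\ell_0}2\kappa^2+O(\kappa^3),
\]
and $C_2=-\ell_0/4$.
\end{proof}

\begin{definition}[Reference Foam]
Take one such triangle for each vertex of a weighted map. The length of the side $o_io_j$ depends only on the weights of $i$ and $j$, so the triangles glue to a hyperbolic surface with cone points $o_i$ of some angles $\omega_i$. The walls join to form the \emph{reference foam}, which has the given map and pressures $p_i$. Put
\[
S=\sum_v G_v+\sum_i\Bigl(\frac\pi3(k-n_i)\,p_i-2\pi r_i\Bigr).
\]
\end{definition}

Let edge $e$ of the reference foam have length $\lambda_e$, curvature $\pm\kappa_e$, and a chord of length $\ell_e^*$. The perpendiculars from $o_i$ to the chords, of lengths $h_{ie}$, cut the chord polygon of tile $i$ into kites. At the corner $v$ the kite has data $X_v^*=(t_v^*,t_v'^*,\theta_v^*)$, diagonal $R_{iv}$, and angle $\alpha_v^*$ at $o_i$. The $\alpha_v^*$ add up to $\omega_i$. Put
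\[
w_{ie}=r_i\sinh h_{ie},\qquad a_i^*=\sum_{v\in\partial i}\theta_v^*-2\pi .
\]
By Gauss--Bonnet, tile $i$ of the reference foam has area
\begin{equation}\label{eq:area}
A_{n_i}+\sum_{e\in\partial i}\kappa_{ij}\lambda_e+(2\pi-\omega_i),
\end{equation}
where $j$ denotes the tile across $e$.

\begin{lemma}\label{lem:mult}
The reference foam has the following properties.
\begin{enumerate}
\item $X_v^*=X_0+O(1/k)$, $\ w_{ie}=\frac12+O(1/k)$, and $\alpha_v^*=O(1/k)$.
\item If $e$ separates $i$ from $j$, then $w_{ie}+w_{je}=E_{\kappa_e}'(\ell_e^*)$.
\item $r_i\cosh R_{iv}=m+p_i+\nu_v$, where $\nu_v=O(1/k)$ depends only on $v$.
\item $S=\sum_eE_{\kappa_e}(\ell_e^*)+\sum_i\bigl(p_i(A_k-a_i^*)+r_i(\omega_i-2\pi)\bigr)$.
\end{enumerate}
If every $\omega_i=2\pi$ and every tile has area $A_k$, then $S$ is the length of the foam.
\end{lemma}

\begin{proof}
If $\nn$ is the unit normal of the chord pointing into tile $i$, then $w_{ie}=\ip{c_i}{\nn}$. So $w_{ie}$ and $X_v^*$ are smooth in the weights, and (1) follows from their values at $p=r=0$ and from \eqref{eq:kite}.

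The vector $c_j-c_i$ has inner product $\kappa_{ij}$ with both ends of the chord. Hence it has inner product $\kappa_{ij}/\cosh(\ell_e^*/2)$ with the midpoint and is orthogonal to the tangent there. Its squared norm is therefore
\[
1-\kappa_e^2=(w_{ie}+w_{je})^2-\kappa_e^2/\cosh^2(\ell_e^*/2),
\]
which is (2). For (3), let $m+\nu_v$ be the common value of the $f_i$ at $v$.

Let $x_e^*$ be the signed area between an edge and its chord. The chord polygon has area $a_i^*+2\pi-\omega_i$, so \eqref{eq:area} gives $a_i^*+\sum x_e^*=A_{n_i}+\sum\kappa_{ij}\lambda_e$, summing over $\partial i$. By the equality case of Lemma \ref{lem:arc},
\[
\sum_eE_{\kappa_e}(\ell_e^*)-\sum_ip_ia_i^*=\sum_e(1-\kappa_e^2)\lambda_e-\sum_ip_iA_{n_i}.
\]
Since $\sum G_v=\sum(1-\kappa_e^2)\lambda_e+\sum r_i\omega_i$, this proves (4). Under the last hypothesis, \eqref{eq:area} gives $\sum p_i(A_k-A_{n_i})=\sum\kappa_e^2\lambda_e$, so $S=\sum\lambda_e$.
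\end{proof}

For each edge define $\eta_e$ by
\[
E_{\kappa_e}(\ell)=E_{\kappa_e}(\ell_e^*)+E'_{\kappa_e}(\ell_e^*)(\ell-\ell_e^*)-2\eta_e(\ell).
\]
Then $\eta_e(\ell_e^*)=0$ and $|\eta_e'(\ell)|\le Ck^{-2}\min\{1,|\ell-\ell_e^*|\}$. For each corner put $\chi_v(\theta)=\nu_v(\theta-\theta_v^*)$ if $\theta$ is defined and $|\theta-\theta_v^*|\le1/4$. Otherwise put $\chi_v(\theta)=|\nu_v|$.

Now fix a tile and drop its index. For an $n$-gon $Q$ whose sides and vertices are labeled like those of the tile, define
\begin{multline*}
\Phi(Q)=\sum_e\bigl(w_e(\ell_e-\ell_e^*)-\eta_e(\ell_e)\bigr)-(m+p)\bigl(a(Q)-a^*\bigr)\\
-\sum_v\chi_v(\theta_v)-r(\omega-2\pi).
\end{multline*}

\begin{lemma}\label{lem:crude}
For every $n\ge1$ and every $Q$,
\[
\Phi(Q)\ge\tfrac12\sum_e\delta_e-4-Cn/k^2 .
\]
\end{lemma}

\begin{proof}
We have $a(Q)-a^*=\sum(a_e-\pi/3)-\sum(\theta_v^*-\pi/3)+2\pi$. Thus
\[
\frac12\sum(\ell_e-\ell_e^*)-m(a(Q)-a^*)=\sum\delta_e-2\pi m-\frac12\sum_v\nabla Z(X_0)\cdot(X_v^*-X_0).
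\]
Each term of the last sum is $O(k^{-2})$, because $Z(X_v^*)=\cos\alpha_v^*=1+O(k^{-2})$. By Lemmas \ref{lem:segment} and \ref{lem:mult}, the left side differs from $\Phi(Q)$ by at most
\[
\frac Ck\sum\bigl(\sqrt{\delta_e}+\delta_e\bigr)+\frac{Cn}{k^2}+\frac Ck\le\frac12\sum\delta_e+\frac{C'n}{k^2}+\frac Ck .
\]
Finally, $2\pi m<3.7$.
\end{proof}

\begin{lemma}\label{lem:sharp}
Suppose $k/2\le n\le2k$. Then every $Q$ satisfies
\[
\Phi(Q)\ge-\frac Ck(\omega-2\pi)^2 .
\]
If $\omega=2\pi$, equality holds only when $Q$ is congruent, with its labels, to the reference chord polygon.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:crude}, $\inf\Phi$ is finite. We may assume $\inf\Phi\le0$.

\emph{Step 1: minimizers exist and are nearly regular.} Suppose $\Phi(Q)\le\inf\Phi+1/k$. Lemma \ref{lem:crude} gives $\sum\delta_e\le C$, so the side lengths are bounded. Moving one vertex a bounded distance changes $\Phi$ by the change in the function $F$ of Lemma \ref{lem:three}, plus $O(1/k)$. Hence every vertex minimizes its $F$ to within $O(1/k)$. Triples of points at bounded distances form a compact set modulo isometries. So Lemma \ref{lem:three} shows, uniformly, that consecutive side lengths differ by $o(1)$.

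If one side had $|\ell_e-\ell_0|\ge\varepsilon$ for a fixed $\varepsilon>0$, the number of sides with $|\ell_e-\ell_0|\ge\varepsilon/2$ would tend to infinity with $k$. This contradicts $\sum\delta_e\le C$. Using Lemma \ref{lem:three} again, we obtain
\begin{equation}\label{eq:near}
\ell_e=\ell_0+o(1),\qquad \theta_v=\pi/3+o(1)
\end{equation}
for all sides and vertices. Since $\Phi$ is continuous on such polygons, it attains its minimum. From now on $Q$ is any minimizer.

\emph{Step 2: the minimizer has a center.} Vary the side lengths with the angles fixed. The polygon closes up when a product of translations and rotations is the identity. The derivative of this product in $\ell_e$ is the infinitesimal translation along $e$. Under the Lorentz cross product it corresponds to the left unit normal $\nn_e$ of that side. Three consecutive normals are linearly independent, so the closed polygons form a manifold with tangent space $\sum\dot\ell_e\nn_e=0$. On it, $a(Q)$ is locally constant by Gauss--Bonnet. Hence there is a Lagrange multiplier $\xi$ with
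\[
\ip{\xi}{\nn_e}=\tilde w_e:=w_e-\eta_e'(\ell_e)=\tfrac12+O(1/k)\qquad\text{for all }e.
\]

The Killing field $x\mapsto\xi\times x$ thus has a tangential component of the same strict sign along every side. If $\xi$ were spacelike or null, the dual $1$-form of this field would be a positive multiple of an exact form, which is impossible along a closed curve. So $\xi=\pm\tilde r\,o$ with $o\in\HH$ and $\tilde r>0$. At the vertex farthest from $o$, the point $o$ lies inside the interior angle, so the sign is $+$. Therefore $o$ lies to the left of every side, at a distance $h_e$ with $\tilde r\sinh h_e=\tilde w_e$.

At each vertex, the segment to $o$ divides the interior angle into two angles whose sines have ratio $1+O(1/k)$. Both are therefore $\pi/3+o(1)$, and the perpendiculars from $o$ form a kite $X_v=(t_v,t_v',\theta_v)$. Its sides satisfy $\tanh t_v,\tanh t_v'\le\cos(\pi/3)+o(1)$, so they are at most $\ell_0/2+o(1)$. Each $\ell_e$ is the sum of two such sides. By \eqref{eq:near}, $X_v=X_0+o(1)$, and so the angles $\alpha_v$ at $o$ are $o(1)$. If $\tau\ge1$ is the winding number of $Q$ about $o$, then
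\[
\sum\alpha_v=2\pi\tau,\qquad a(Q)=\sum\theta_v-2\pi\tau .
\]

\emph{Step 3: comparison of kites.} Let $Y=\sum|X_v-X_v^*|^2$. Then $\sum|\eta_e(\ell_e)|\le Ck^{-2}Y$. By \eqref{eq:kite} and Lemma \ref{lem:mult}(3), at the vertex between $e$ and $e'$,
\[
(w_e,\ w_{e'},\ -(m+p+\nu_v))=\frac r{\sin\alpha_v^*}\nabla Z(X_v^*),\qquad \frac r{\sin\alpha_v^*}=\frac12+O(1/k).
\]
Consequently
\begin{multline*}
\Phi(Q)=\sum_v\frac r{\sin\alpha_v^*}\nabla Z(X_v^*)\cdot(X_v-X_v^*)-\sum_e\eta_e(\ell_e)\\
+2\pi(\tau-1)(m+p)-r(\omega-2\pi).
\end{multline*}
Apply \eqref{eq:convex}, with $\cos\alpha-\cos\alpha^*\ge-(\alpha-\alpha^*)\sin\alpha^*-\frac12(\alpha-\alpha^*)^2$ and $\sum(\alpha_v-\alpha_v^*)=2\pi\tau-\omega$. The result is
\begin{equation}\label{eq:step3}
\Phi(Q)\ge cY+2\pi(\tau-1)(m+p-r)-C\sum_v(\alpha_v-\alpha_v^*)^2 .
\end{equation}
The last sum is at most $o(1)(2\pi\tau+\omega)=o(\tau)$. Since $\Phi(Q)\le0$, we must have $\tau=1$.

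\emph{Step 4: the angles at the center.} By \eqref{eq:kite},
\[
\sin\alpha_v=\tilde r\,Z_t(X_v)/\tilde w_e,\qquad \sin\alpha_v^*=r\,Z_t(X_v^*)/w_e .
\]
The first equation and $\sum\alpha_v=2\pi$ show that $\tilde r$ and all the $\alpha_v$ are $O(1/k)$. Let $D_v=|X_v-X_v^*|+|\ell_e-\ell_e^*|$, so that $\sum D_v^2\le CY$. Subtracting the two equations gives
\[
\alpha_v-\alpha_v^*=\gamma_v(\tilde r-r)+O(D_v/k),\qquad 1\le\gamma_v\le3 .
\]
Summing over $v$ gives $|\tilde r-r|\le Ck^{-1}\bigl(|\omega-2\pi|+k^{-1}\sum D_v\bigr)$. By Cauchy--Schwarz,
\[
\sum(\alpha_v-\alpha_v^*)^2\le\frac Ck(\omega-2\pi)^2+\frac C{k^2}Y .
\]
So \eqref{eq:step3} yields $\Phi(Q)\ge cY/2-Ck^{-1}(\omega-2\pi)^2$. If $\omega=2\pi$, any polygon with $\Phi=0$ is a minimizer and has $Y=0$.
\end{proof}

Call a tile \emph{near} if $k/2\le n_i\le2k$, and \emph{far} otherwise.

\begin{proposition}\label{prop:main}
Consider a tiling of length $L$ with tiles of area $A_k$, and any weights on its map. Then
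\[
L\ge S-\frac Ck\sum_{i\ \mathrm{near}}(\omega_i-2\pi)^2-\sum_{i\ \mathrm{far}}\Bigl(4+\frac{Cn_i}{k^2}\Bigr).
\]
If all tiles are near, all $\omega_i=2\pi$, and $L=S$, then the tiling is isometric to the reference foam.
\end{proposition}

\begin{proof}
Lift the boundary of tile $i$ to $\HH$ and replace its edges by chords. This gives an $n_i$-gon $Q_i$ with $a(Q_i)+\sum_{e\in\partial i}x_e=A_k$, where the signed area $x_e$ of Lemma \ref{lem:arc} changes sign when $e$ is seen from its other side. By that lemma,
\[
L\ge\sum_eE_{\kappa_e}(\ell_e)+\sum_ip_i\bigl(A_k-a(Q_i)\bigr).
\]
We use two further relations. First, $\sum a(Q_i)=NA_k=\sum a_i^*$, because the three angles $\theta_v^*$ at each of the $kN/3$ vertices add up to $\pi$.

Second, the three terms $\chi_v(\theta_v)$ at a vertex have nonnegative sum. Indeed, if all three angles are defined, their sum is $\pi$ modulo $2\pi$. If each is within $1/4$ of its reference value, the sum is exactly $\pi$ and the three terms cancel. Otherwise one term is $|\nu_v|$ and the others are at least $-|\nu_v|/4$.

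With Lemma \ref{lem:mult}(2) and (4), these relations give
\[
L\ge S+\sum_i\Phi_i(Q_i).
\]
Now apply Lemmas \ref{lem:crude} and \ref{lem:sharp}. In the equality case, every $Q_i$ is its reference chord polygon, and by Lemma \ref{lem:arc} every edge is the reference arc over its chord. So corresponding tiles are congruent and are glued in the same way.
\end{proof}

\section{Tilings of Closed Hyperbolic Surfaces}\label{sect:tilings}

Proposition \ref{prop:exist} produces many balanced maps. Proposition \ref{prop:upper} produces nearly optimal tilings for every large rational $k$. In both cases we build the dual triangulation on an orbifold and then pass to a cover. We use the Poincar\'e--Miranda theorem: a continuous map from a box in $\mathbf R^d$ to $\mathbf R^d$ has a zero if its $i$th coordinate is nonnegative on one face and nonpositive on the opposite face of the $i$th pair, for every $i$.

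\begin{definition}[Folded Triangulation]
A \emph{folded triangulation} is a decomposition of a surface into triangles and monogons, with each monogon adjacent to a triangle and marked $2$ or $3$. A monogon marked $2$ is to be removed by folding its edge in half. One marked $3$ stands for a third of a triangle, with a cone point of order $3$. The \emph{degree} of a vertex counts its corners in triangles and in monogons marked $3$.
\end{definition}

To \emph{split} a monogon is to replace it by a triangle and two monogons at the same vertex, which adds three corners. By splitting and marking, one monogon can be made to contribute any number at least $3$ to the degree. Two monogons can contribute any number at least $0$.

An \emph{$(s,s')$-spindle} is a sphere whose poles $i,i'$ are joined by $s+s'$ meridians. In $s$ of the lunes we draw a loop at $i$, and in the others a loop at $i'$, dividing each lune into a triangle and a monogon. The poles have $2s+s'$ and $s+2s'$ corners in triangles.

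\begin{lemma}\label{lem:packing}
A folded triangulation whose degrees are all $K$ or $K+1$ is finitely covered, without branching at its vertices, by a geodesic triangulation of a hyperbolic surface. The dual map is realized, invariantly, by a tiling with geodesic edges of length $\ell_0-2\pi^2/k^2+O(k^{-3})$ and angles $2\pi/3+O(k^{-2})$. Here $k$ is any number in $[K,K+1]$.
\end{lemma}

\begin{proof}
We use a circle packing, as in Thurston \cite[Ch.~13]{thurston}. Give each vertex a radius $R_i$, and give the edge $ii'$ length $R_i+R_{i'}$. The angle $\alpha_1$ of a triangle satisfies
\[
\sin^2\frac{\alpha_1}2=\frac{\sinh R_2\sinh R_3}{\sinh(R_1+R_2)\sinh(R_1+R_3)},
\]
so it increases with $R_2$ and $R_3$. Let $R^{(n)}$ be the common radius that gives angles $2\pi/n$, and let all radii range over $[R^{(K)},R^{(K+1)}]$. The angle sum at $i$ is at least $2\pi$ when $R_i=R^{(K)}$, and at most $2\pi$ when $R_i=R^{(K+1)}$. By Poincar\'e--Miranda, all angle sums can be made $2\pi$. We get a hyperbolic orbifold, which by Selberg's lemma is finitely covered by a surface.

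Join the incenter of each triangle to its sides by perpendiculars. These segments end at the points of tangency of the circles, so they fit together into geodesic edges. Since $e^{-R_i}=\pi/k+O(k^{-2})$, the inradius $b$ satisfies
\[
\tanh^2b=\frac{\sinh R_1\sinh R_2\sinh R_3}{\sinh(R_1+R_2+R_3)}=\frac14\Bigl(1-\frac{3\pi^2}{k^2}\Bigr)+O(k^{-3}).
\]
Thus $b=\ell_0/2-\pi^2/k^2+O(k^{-3})$. The angles at the incenter are $2\arctan(\tanh R_i/\sinh b)=2\pi/3+O(k^{-2})$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\{q,q'\}=\{K,K+1\}$, and let $y$ be an integer with $3\le y\le q/2-3$ or $y=q/2$. Then there is a balanced map in which the $q'$-gons are disjoint and make up the fraction $y/(y+q')$ of the tiles. If $K\equiv1\pmod3$, there is also a balanced map with $k=K+1/2$.
\end{proposition}

\begin{proof}
Start with a surface tiled by regular $q'$-gons meeting $y$ at a vertex. One exists by Selberg's lemma for the $(2,y,q')$ triangle group. Cone each face from its center. The centers have degree $q'$, and the old vertices have degree $2y$. If $y=q/2$, the dual map is balanced.

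Otherwise, use Hall's marriage theorem to choose directed old edges so that exactly one leaves and one enters each old vertex. Slit the surface along each chosen edge and insert a lune containing a loop at its initial vertex. Every old vertex gains three corners and a monogon. Make the monogon contribute $q-2y-3\ge3$, and apply Lemma \ref{lem:packing}. Each triangle contains at most one center, and each old vertex has $y$ edges to centers. So the dual map is balanced.

For the last assertion, apply Lemma \ref{lem:packing} to the $\bigl(\frac{K+2}3,\frac{K-1}3\bigr)$-spindle with all monogons marked $2$. Its two poles have degrees $K+1$ and $K$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every large rational $k$,
\[
\Pi(k)\le P_k+\frac{\pi^2f(\rho)}{9\ell_0k}+O(k^{-2}).
\]
\end{proposition}

\begin{proof}
For $\rho=0$ use the regular tiling. Otherwise let $N$ be a large even integer with $\rho N$ an integer. Take $N$ vertices, of which $\rho N$ are to have degree $K+1$ and the rest degree $K$. Let $\sigma=\min\{\rho,1-\rho\}$. Call the class with $\sigma N$ vertices the \emph{minority} and the other the \emph{majority}, breaking a tie arbitrarily. Put
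\[
u_1=\frac{\beta K}\sigma,\qquad u_2=\frac{\beta K}{1-\sigma},\qquad \gamma=\max\{0,3\sigma-1\}\le\frac12 .
\]
Then $(1+\gamma)u_1=K$ and $(2-\gamma)u_2\le K$.

\emph{The triangulation.} Cut an interval of length $\beta KN$ into pieces of length $u_1$, one for each minority vertex. Cut it again into pieces of length $\max\{u_2,100\}$, the last possibly shorter, and assign these to distinct majority vertices. Say that a minority vertex $i$ and a majority vertex $i'$ are \emph{linked} if their pieces overlap in a length $\xi_{ii'}\ge100$. There are at most $2N$ links. The overlaps of the links at a vertex add up to $u_1+O(1)$ or $u_2+O(1)$, according to its class. For each link take an $(s,s')$-spindle with
\[
s=\lfloor\gamma\xi_{ii'}\rfloor+1,\qquad s'=\lfloor(1-\gamma)\xi_{ii'}\rfloor-25 .
\]
It has $\xi_{ii'}+O(1)$ meridians.

Also choose a cubic graph on the $N$ vertices in which every set $W$ of at most $N/2$ vertices has at least $c|W|$ outgoing edges. Such graphs exist for all large even $N$ \cite{bollobas}. Take a $(1,1)$-spindle for each of its edges.

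For each vertex take a sphere made of two monogons, and split a monogon once for each spindle belonging to that vertex. Attach each pole of each spindle to the appropriate sphere, by removing one monogon from each and gluing the two loops. This merges the pole with the vertex of the sphere. Counting the splitting, a link uses at most $(1+\gamma)\xi_{ii'}-20$ corners at $i$ and at most $(2-\gamma)\xi_{ii'}-20$ at $i'$. The cubic graph uses $18$ corners at each vertex. So no vertex has more than $K$ corners. Two monogons remain on each sphere, and we use them to reach the prescribed degree. Mark the other monogons $2$.

\emph{The tiling.} Apply Lemma \ref{lem:packing}. Every operation below is invariant under the covering, and we count lengths and tiles per sheet. By \eqref{eq:Pk} the tiling has length $NP_k/2+O(N/k^2)$. Tile $i$ has area $A_{n_i}+O(1/k)$. There are $\beta KN+O(N)$ mixed edges.

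We push every mixed edge into its high tile by the distance
\[
\kappa=\frac{\pi\rho(1-\rho)}{3\ell_0\beta K}=O(1/k).
\]
Let $\kappa_e\in\{0,\pm\kappa\}$ be the intended normal displacement of $e$. With normals oriented cyclically around a vertex, the three displacements add up to $0$, and the three normals add up to $O(k^{-2})$. So we can move the vertex by a vector $D_v=O(1/k)$ whose normal components are $\kappa_e+O(k^{-3})$. Join the moved vertices by curves that are linear in Fermi coordinates along the old edges.

Each edge sweeps out area $\ell_0\kappa_e+O(k^{-2})$. If $T,T'$ are its inward unit tangents at its ends $v,v'$, its length changes by
\[
-\ip{D_v}{T}-\ip{D_{v'}}{T'}+\tfrac12\ell_0\kappa_e^2+O(k^{-3}).
\]
The three tangents at a vertex add up to $O(k^{-2})$. So the total length becomes
\begin{equation}\label{eq:upper}
\frac N2\bigl(P_k+\ell_0\kappa^2\beta K+O(k^{-2})\bigr).
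\end{equation}

It remains to equalize the areas. For each link, bend one of its edges by a smooth bump of size $O(1/k)$, so that the link transfers the area $\ell_0\kappa\xi_{ii'}$ up to the errors $O(k^{-2})$ per edge already allowed. Since $\ell_0\kappa u_1=(1-\sigma)\pi/3$ and $\ell_0\kappa u_2=\sigma\pi/3$, every tile now has area $A_k+O(1/k)$. The errors add up to zero by Gauss--Bonnet. By expansion and the max-flow min-cut theorem, they are the divergence of a flow on the cubic graph of size $O(1/k)$ on each edge. Realize this flow by bending one edge in each $(1,1)$-spindle.

All these changes are $C^1$-small, so the graph stays embedded. There are $O(N)$ bumps, and each changes length by $O(k^{-2})$. Thus \eqref{eq:upper} still holds, and $\ell_0\kappa^2\beta K=\pi^2f(\rho)/(9\ell_0K)$.
\end{proof}

\section{Balanced Foams are Isoperimetric}

We now choose the weights in Proposition \ref{prop:main}. Lemma \ref{lem:count} shows that with two pressures, every tile with a wrong number of sides and every vertex of a wrong type raises $S$. This gives Theorem \ref{thm:all}. For Theorem \ref{thm:exact}, we tune the weights so that balanced reference foams have no cone points and have equal areas. A final small change of pressures penalizes the tiles with a wrong number of mixed edges.

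Put
\[
\kappa_0=\frac\pi{3\ell_0(u_L+u_H)}=\frac{\pi\rho(1-\rho)}{3\ell_0\beta k}+O(k^{-2}),
\]
so that $0.6<k\kappa_0<1$. Call weights \emph{standard} if all low tiles have $(p_i,r_i)=(\kappa,r_L)$ and all high tiles have $(0,r_H)$, where
\[
\kappa=\kappa_0+O(k^{-2}),\qquad r_L,r_H=\pi/k+O(k^{-2}).
\]
For a map with $\sum n_i=kN$, let $d_i$ be the distance from $n_i$ to $\{K,K+1\}$. Let $\Delta_1=\sum d_i$, and let $\Delta_2$ be the number of vertices whose type is not allowed.

\begin{lemma}\label{lem:count}
For standard weights there is a number $B$, depending only on $k,\kappa,r_L,r_H$, such that every map with $\sum n_i=kN$ satisfies
\[
S\ge NB+c\Delta_1/k+c\Delta_2/k^2,
\]
with $S=NB$ if $\Delta_1=\Delta_2=0$. Moreover,
\[
2B=P_k+\frac{\pi^2f(\rho)}{9\ell_0k}+O(k^{-2}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G}, the value of $G$ at a vertex of type $j$ is
\[
g_j=\frac32\ell_0+\frac{3\pi^2}{k^2}-\frac{\ell_0}4j(3-j)\kappa^2+O(k^{-3}).
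\]
The second differences of $g_j$ are at least $c/k^2$. Let $a_0+a_1j$ be the affine function equal to $g_j$ at the two allowed types. It lies below $g_j$ by at least $c/k^2$ at the other types, and
\[
a_1=\tfrac12(j_0-1)\ell_0\kappa^2+O(k^{-3}).
\]
The types of all vertices add up to the total number of sides of high tiles. Hence $S\ge\sum\psi(n_i)+c\Delta_2/k^2$, where
\[
\psi(n)=\frac{a_0k}3+
\begin{cases}
\frac\pi3\kappa(k-n)-2\pi r_L,& n\le K,\\
a_1n-2\pi r_H,& n\ge K+1 .
\end{cases}
\]
The slope of $\psi$ is $-\pi\kappa/3$ to the left of $K$ and $O(k^{-2})$ to the right of $K+1$. In between,
\[
\psi(K+1)-\psi(K)=a_1k-\frac\pi3\kappa\rho+O(k^{-2})=-\frac\pi3\kappa\,\zeta+O(k^{-2}),
\]
where $\zeta=(1+\rho)/2$, $\rho$, or $\rho/2$ for $j_0=0,1,2$ respectively. Since $\rho$ is within $O(1/k)$ of $[j_0/3,(j_0+1)/3]$, the number $\zeta$ is within $O(1/k)$ of $[1/3,2/3]$. So $\psi(n_i)$ exceeds the line through the values at $K$ and $K+1$ by at least $cd_i/k$. The $n_i$ average $k$, so the inequality holds with $B=(1-\rho)\psi(K)+\rho\psi(K+1)$. If $\Delta_1=\Delta_2=0$, nothing has been lost.

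The linear interpolant of $j(3-j)$ at $\bar\jmath$ is $6u/k$. Therefore
\begin{align*}
B&=\frac k3(a_0+a_1\bar\jmath)-\frac{2\pi^2}k+\frac\pi3\kappa\rho(1-\rho)+O(k^{-2})\\
&=\frac{P_k}2-\frac{\ell_0}2\kappa^2u+\frac\pi3\kappa\rho(1-\rho)+O(k^{-2}).
\end{align*}
Since $\ell_0\kappa_0u=\pi\rho(1-\rho)/3$, this is $P_k/2+\pi\kappa_0\rho(1-\rho)/6+O(k^{-2})$.
\end{proof}

\begin{theorem}\label{thm:all}
For large rational $k$ with fractional part $\rho$,
\[
\Pi(k)=P_k+\frac{\pi^2}{9\log3}\,\frac{f(\rho)}k+O(k^{-2}).
\]
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:upper}. For the lower bound, give any tiling with tiles of area $A_k$ standard weights. Then add $10/k$ to the pressure of each tile with $n_i<k/2$, and subtract $10/k$ from that of each tile with $n_i>2k$.

For each far tile, this raises the term $\frac\pi3(k-n_i)p_i$ of $S$ by more than $5$. It changes $G$ by $O(k^{-2})$ at no more than $n_i\le3d_i$ vertices. So the total effect of the far tiles, including their terms in Proposition \ref{prop:main}, is at least $-C\Delta_1/k^2$. By Lemma \ref{lem:count},
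\begin{equation}\label{eq:lower}
L\ge NB+\frac{c\Delta_1}k+\frac{c\Delta_2}{k^2}-\frac Ck\sum_{i\ \mathrm{near}}(\omega_i-2\pi)^2 .
\end{equation}
Lemma \ref{lem:G} gives $\omega_i=n_i(2\pi/k+O(k^{-2}))$. Hence a near tile has
\begin{equation}\label{eq:omega}
\frac1k(\omega_i-2\pi)^2\le\frac{C(1+d_i)^2}{k^3}\le\frac{C'}{k^3}+\frac{C'd_i}{k^2}.
\end{equation}
Therefore $L\ge NB-CN/k^3$.
\end{proof}

Suppose a tile has $K$ or $K+1$ sides and only allowed vertices. Then its number of mixed edges determines how many corners of each type it has. Indeed, a corner of type $j$ lies on $j$ mixed edges of the tile if the tile is low, and on $3-j$ if it is high. One more mixed edge means that two corners change type.

\begin{lemma}\label{lem:realize}
Suppose some balanced map has average $k$. Then there are standard weights for which the reference foam of every balanced map with average $k$ has all $\omega_i=2\pi$ and all areas $A_k$. Its average perimeter is $2B$.
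\end{lemma}

\begin{proof}
First let $\rho\ne0$. By the preceding observation, all low tiles in all such maps have the same cone angle $\omega_L$ and the same total length $\Lambda_L$ of mixed edges. Likewise the high tiles have $\omega_H$ and $\Lambda_H$. These are continuous functions of $(\kappa,r_L,r_H)$. By \eqref{eq:area}, we need to solve
\[
\omega_L=2\pi,\qquad\omega_H=2\pi,\qquad\kappa(\Lambda_L+\Lambda_H)=\pi/3 .
\]
Uniformly over all weights, the left sides are
\[
2Kr_L+O(k^{-2}),\qquad 2(K+1)r_H+O(k^{-2}),\qquad \kappa\ell_0(u_L+u_H)+O(1/k).
\]
Poincar\'e--Miranda gives a solution within $C/k^2$ of $(r_L,r_H,\kappa)=(\pi/K,\pi/(K+1),\kappa_0)$. All tiles then have the same area, which must be $A_k$.

If $\rho=0$, solve the first equation and take $r_H=r_L$ and $\kappa=\kappa_0$. In either case the length is $S=NB$, by Lemmas \ref{lem:mult} and \ref{lem:count}.
\end{proof}

\begin{theorem}\label{thm:exact}
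Suppose that $k\ge k_0$ is the average number of sides of some balanced map. Then the foams of Lemma \ref{lem:realize}, one for each balanced map with average $k$, have average perimeter $\Pi(k)$. Every other tiling with tiles of area $A_k$ has greater average perimeter.
\end{theorem}

\begin{proof}
Use the weights of Lemma \ref{lem:realize}. First apply Proposition \ref{prop:main} to one of the balanced foams itself, with the pressures slightly varied. At the original pressures $S$ equals the length of this foam, and the error term vanishes to second order. Hence
\begin{equation}\label{eq:stationary}
\partial S/\partial p_i=0\quad\text{for every tile of a balanced map.}
\end{equation}

Now consider any tiling with tiles of area $A_k$. Call a tile \emph{proper} if it has $K$ or $K+1$ sides (exactly $K$ if $\rho=0$), all its vertices have allowed type, and none of its vertices lies on a far tile. At most $C(\Delta_1+\Delta_2)$ tiles are improper. Here we use $n_i\le3d_i$ for far tiles, and the fact that for $\rho=0$ there are at most $\Delta_1$ high tiles. Let $U$ be the set of proper tiles whose number of mixed edges differs from the balanced value $u_L$ or $u_H$.

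For a proper tile,
\[
\frac{\partial S}{\partial p_i}=\frac\pi3(k-n_i)+\sum_{\text{corners of }i}\frac{\partial G}{\partial p_1},
\]
where in each term the given corner is numbered first. For each of the two kinds of tile, this is an affine function of the number of mixed edges. Its slope is $\pm\ell_0\kappa+O(k^{-2})$ by Lemma \ref{lem:G}, and it vanishes at the balanced value by \eqref{eq:stationary}. So $|\partial S/\partial p_i|\ge c/k$ for $i\in U$.

Change the pressures of far tiles as in the proof of Theorem \ref{thm:all}. In addition, change $p_i$ by $\pm k^{-3}$ for each $i\in U$, with the sign of $\partial S/\partial p_i$. The two changes affect disjoint sets of vertices. The second affects at most $(K+1)|U|$ vertices, so it raises $S$ by at least $c|U|k^{-4}-C|U|k^{-5}$. Thus \eqref{eq:lower} holds with an extra term $c|U|/k^4$ on the right. We bound its error term in three parts.

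By \eqref{eq:omega}, the improper near tiles contribute at most
\[
C(\Delta_1+\Delta_2)k^{-3}+C\Delta_1k^{-2}.
\]
For $i\in U$, both $\omega_i$ and the cone angle $2\pi$ of a balanced tile of the same kind equal $n_i(2r_i+O(k^{-3}))$. So $\omega_i-2\pi=O(k^{-2})$, and these tiles contribute at most $C|U|k^{-5}$. Every other proper tile had $\omega_i=2\pi$ before the change of pressures. If $m_i$ of its corners are at vertices of tiles in $U$, then $\omega_i-2\pi=O(m_ik^{-4})$ by Lemma \ref{lem:G}. Since $m_i\le K+1$ and $\sum m_i\le3(K+1)|U|$, these tiles contribute at most $C|U|k^{-7}$.

For large $k$ all three parts are absorbed, and
\[
L\ge NB+c\Bigl(\frac{\Delta_1}k+\frac{\Delta_2}{k^2}+\frac{|U|}{k^4}\Bigr).
\]
With Lemma \ref{lem:realize}, this proves $\Pi(k)=2B$. If $L=NB$, then $\Delta_1=\Delta_2=0$ and $U$ is empty, so the map is balanced. No pressure was changed, every $\omega_i$ is $2\pi$, and $L=S$. By Proposition \ref{prop:main}, the tiling is isometric to its reference foam.
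\end{proof}

Proposition \ref{prop:exist} now supplies explicit areas.

\begin{corollary}[Exactly Solved Areas]\label{cor:list}
For every large integer $K$, the least-perimeter tilings with tiles of area $A_k$ are exactly the balanced foams in each of the following cases, where $y$ is an integer:
\begin{enumerate}
\item $k=K+\dfrac y{y+K+1}$, with $3\le y\le K/2-3$ or $y=K/2$;
\item $k=K+1-\dfrac y{y+K}$, with $3\le y\le(K+1)/2-3$ or $y=(K+1)/2$;
\item $k=K+\frac12$, with $K\equiv1\pmod 3$.
\end{enumerate}
For these areas, no monohedral tiling is optimal.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:exist} with Theorem \ref{thm:exact}. An optimal tiling contains tiles with exactly $K$ corners and tiles with exactly $K+1$ corners, all of $120^\circ$, and these are not congruent.
\end{proof}

\begin{remark}
Every number in $[K,K+\frac13]\cup[K+\frac23,K+1]$ is within $O(1/K)$ of a value in this list. The cases $y=K/2$ and $y=(K+1)/2$ are hyperbolic soccer balls, in which two tiles of one kind and one of the other meet at every vertex.
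\end{remark}

\begin{remark}
We do not know the exact value of $\Pi(k)$ when no balanced map exists. Nor do we know whether Theorem \ref{thm:exact} holds for all $k>6$. In particular, it remains open whether the soccer ball of hexagons and heptagons is optimal for tiles of area $\pi/10$.
\end{remark}

\end{document}
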